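\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lw}{\mathrm{LW}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\auc}{\text{\normalfont\scshape Quote}}

\title{Auction Design for Auto-bidders: The Optimal Price of Anarchy under Arbitrary Packing Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best equilibrium efficiency that a prior-free auction can guarantee against auto-bidders, in every downward-closed single-parameter environment and for every number of bidders. Let $K\subseteq[0,1]^n$ be the set of feasible expected allocations of a query. Let $\rho(K)$ be the least $\rho$ such that every lottery $Y$ over $K$ admits a point $x\in K$ with $\E[\max(x_i,Y_i)]\le \rho x_i$ for all $i$. We prove that the optimal price of anarchy (PoA) is exactly $\rho(K)$, which is always less than $2$. An auction with one scalar bid per query comes arbitrarily close to this value and always has a pure equilibrium, under any mix of return-on-spend constraints, budgets and quasi-linear utilities. The matching impossibility result uses only target-CPA bidders and exact equilibria. It assumes neither truthfulness, anonymity nor monotonicity. When the constraint is a family of feasible sets of winners, $\rho(K)=2-1/\chi_f$, where $\chi_f$ is the fractional covering number of the family. For a position auction with fixed click-through rates $\alpha_s$, it is $2-(\sum_s\sqrt{\alpha_s})^2/(n\sum_s\alpha_s)+O(n^{-2})$. In contrast, there are environments in which every truthful auction has a PoA of $\Omega(\log n)$ against budgeted utility maximizers.
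\end{abstract}

\section{Introduction}
An auto-bidder buys ads on many queries on behalf of one advertiser. It maximizes the advertiser's objective subject to constraints on total spend, such as a target cost per acquisition (tCPA) or a budget. Since the constraints are aggregate, a bidder can use what it saves on cheap queries to displace better advertisers on contested ones. This makes VCG inefficient: Aggarwal, Badanidiyuru and Mehta~\cite{ABM19} showed that its price of anarchy (PoA) for liquid welfare is $2$.

Mehta~\cite{Mehta22} asked whether an auction that sees only the bids can do better. He gave a randomized auction with a PoA of about $1.896$ for two bidders and one slot. He also showed that anonymous truthful auctions cannot stay bounded away from $2$ as the number of bidders grows. The two-bidder bound was then lowered to $1.8$~\cite{LMP23}, and the survey~\cite{Survey24} lists a PoA below $2$ for every fixed number of bidders as an open problem.

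These improvements concern a single slot. A real query has several slots of different quality, ads of different sizes, and rules that keep competitors apart. Under such constraints VCG need not even achieve a constant. Suppose that a page can show either ads $1$ and $2$ together or ad $3$ alone, and that three tCPA bidders have values $\eta,\eta,1$. The bids $2,2,1$ form an equilibrium of VCG in which ads $1$ and $2$ are shown for free, so the welfare is $2\eta$ instead of $1$. This paper answers the general form of the design question: \emph{given the feasibility constraint of a query, what is the best PoA of any prior-free auction?}

\subsection{Results}
An \emph{environment} is a compact, convex, downward-closed set $K\subseteq[0,1]^n$ of feasible expected allocations. We attach to it the constant $\rho(K)$ described in the abstract (Def.~\ref{def:rho}). Its definition involves no bids, prices or incentives.

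\begin{theorem}\label{thm:main}
For every environment $K$, the infimum of the PoA over all prior-free auctions that have an equilibrium on every instance equals $\rho(K)$. This holds for the class of tCPA instances, and also for the general class of instances with multiple spend constraints, budgets and utility maximizers.
\end{theorem}

The upper bound comes from an auction $\auc(K,\delta)$ in which each bidder's price is quoted by the bids of the others. Its PoA is at most $\rho(K)+O(n^2\delta)$ ({\bf Theorem~\ref{thm:upper}}), and it always has a pure equilibrium ({\bf Theorem~\ref{thm:exist}}). The lower bound ({\bf Theorem~\ref{thm:lower}}) applies to arbitrary bid languages and arbitrary allocation and payment rules. For the general class it extends to mechanisms that link queries and know the bidders' objectives (Proposition~\ref{prop:budget}). Thus budgets, additional constraints and utility maximizers cost the designer nothing beyond what tCPA bidders already cost.

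We then evaluate the constant. For every family of feasible sets of winners it equals $2-1/\chi_f$ ({\bf Theorem~\ref{thm:sets}}). For position auctions we determine $2-\rho(K)$ up to a constant factor in all cases, and to first order as $n$ grows ({\bf Theorem~\ref{thm:position}}).

\begin{center}
\begin{tabular}{ll}
\hline
Environment & Optimal PoA\\
\hline
Independent sets of a conflict graph $G$ & $2-1/\chi_f(G)$\\
Matroid & $2-\min_{S\neq\emptyset}\mathrm{rank}(S)/|S|$\\
Bipartite matching, maximum degree $\Delta$ & $2-1/\Delta$\\
One image ad, or any number of text ads & $3/2$\\
$k$ identical slots & $2-k/n$\\
Positions with fixed rates $\alpha_1\ge\dots\ge\alpha_k$ & $2-\frac{(\sum_s\sqrt{\alpha_s})^2}{n\sum_s\alpha_s}+O(n^{-2})$\\[4pt]
\hline
\end{tabular}
\end{center}

In the fourth row a single bidder owns the image ad. That row shows that a large number of bidders does not by itself force a PoA near $2$. What matters is how much they exclude each other.

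The auction $\auc$ is not truthful, and this is unavoidable for the general class: in some environments every truthful auction has a PoA of $\Omega(\log n)$ ({\bf Theorem~\ref{thm:truthful}}).

We note the limits of these results. As in~\cite{Mehta22,LMP23}, the guarantees concern pure equilibria under complete information, with constraints that hold in expectation. The auction establishes what is possible and is not a proposal for deployment. In particular, a bidder's price \emph{falls} when its rivals raise their bids. We make the allocation monotone in a bidder's own bid for all families of feasible sets (Proposition~\ref{prop:monotone}), but we do not claim this for every $K$.

\subsection{Related Work}
The closest papers are~\cite{Mehta22} and its successors. Liaw, Mehta and Perlroth~\cite{LMP23} obtained the bound $1.8$ with a randomized first-price auction. They also proved a lower bound of $2(k+1)/(k+2)$ with $2k$ bidders, for approximate equilibria of anonymous monotone auctions. Liaw, Mehta and Zhu~\cite{LMZ24} added budgets, and achieved $1.8$ for two bidders and $2$ for any number. All of these results are for one slot.\footnote{We recall, but could not verify, a 2026 announcement by Cai et al.\ of the single-slot bounds $3/2$ for two bidders and $2-1/(4n+1)$ for $n$ bidders, using proportional first-price auctions. We claim no priority for those bounds.} The work we know on several slots analyzes given formats, namely VCG and GSP~\cite{ABM19,DMMMZZ24,DLPST26}, or gives the auction information about values~\cite{DMMZ21}.

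Caragiannis and Voudouris~\cite{CV21} studied one divisible resource and budgeted utility maximizers. They proved a lower bound of $2-1/n$ for all mechanisms, an upper bound of $2$ for proportional allocation, and an upper bound of $1.529$ for two users, with payments given by a ratio of signals.

We borrow several ideas. From~\cite{CV21} we take the method of starting with an equilibrium and changing the bidders underneath it. From~\cite{ABM19,Mehta22} we take the use of uncontested queries to finance contested ones. Prices that depend only on the other agents' messages go back to the implementation of Lindahl allocations by Hurwicz~\cite{Hurwicz79} and Walker~\cite{Walker81}. The inequality defining $\rho(K)$ resembles the threshold equations of prophet inequalities~\cite{SC84}. Finally, Theorem~\ref{thm:truthful} uses equal-revenue distributions in the manner of the lower bounds for core-competitive auctions~\cite{GKP15}.

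\section{Preliminaries}\label{sec:prelim}
We write $u^+=\max(u,0)$, $e_i$ for a unit vector, and $\one$ for the all-ones vector. A lottery is a finitely supported random vector. There are $n\ge2$ bidders.

\subsection{Environments, auctions and auto-bidders}
An \emph{environment} is a compact, convex, downward-closed set $K\subseteq[0,1]^n$ that contains $e_1,\dots,e_n$. One should read $x_i$ as the expected number of clicks of bidder $i$, divided by the largest number it can get, so that $e_i\in K$ is a normalization. Convexity expresses that the auction may randomize. Note that $\one/n\in K$.

An \emph{auction} gives each bidder an arbitrary set of bids. It maps each bid profile to an allocation $x\in K$ and expected payments $p\in\R^n_{\ge0}$. Each bidder has a bid $0$ (abstaining), which results in $x_i=p_i=0$. The same auction is run separately on every query and sees only the bids on that query.

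An \emph{instance} has finitely many queries. Query $j$ has a volume $w_j>0$, which is how often it occurs. Bidder $i$ is interested in a set $Q_i$ of queries, possibly empty. It abstains on all other queries, just as a zero value produces a zero bid in~\cite{Mehta22}. Given its allocation $x_i=(x_{ij})_{j\in Q_i}$ and its spend $P_i=\sum_j w_jp_{ij}$, its problem is
\begin{equation}\label{eq:bidder}
\text{maximize } V_i(x_i)-\sigma_iP_i\qquad\text{subject to } P_i\le W_i(x_i).
\end{equation}
Here $\sigma_i\ge0$, and $V_i,W_i:[0,1]^{Q_i}\to\R_{\ge0}$ are continuous, concave and nondecreasing. We require that $V_i$ is strictly increasing in each coordinate, that $V_i-\sigma_iW_i$ is nondecreasing, and that $W_i(\one)>0$ if $Q_i\ne\emptyset$. We call this the \emph{general class}. It contains the following bidders, where all $v_{ij}>0$.
\begin{itemize}
\item \emph{tCPA bidders:} $\sigma_i=0$ and $V_i=W_i=\sum_jw_jv_{ij}x_{ij}$. The target is absorbed into the values, and target return on spend has the same form. A \emph{tCPA instance} has only such bidders.
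\item \emph{The bidders of~\cite{ABM19}:} $\sigma_i=0$, $V_i$ is as above, and $W_i$ is a minimum of affine functions with nonnegative coefficients. This covers budgets and multiple targets.
\item \emph{Utility maximizers with a budget $B_i\in(0,\infty]$:} $\sigma_i=1$ and $W_i=\min(B_i,V_i)$.
\end{itemize}

\noindent{\bf Equilibrium.} A profile of bids is an \emph{equilibrium} if every bidder satisfies its constraint in~\eqref{eq:bidder}, and no bidder can increase its objective, while satisfying its constraint, by changing its bids on $Q_i$. A deviation may be randomized, which amounts to splitting the volume of a query among several bids. It is then evaluated at its expected allocation and spend.\medskip

\noindent{\bf Liquid Welfare.} Following~\cite{DPL14,ABM19}, the liquid welfare of an allocation is $\lw=\sum_iW_i(x_i)$. Its maximum over feasible allocations is $\opt$. In an equilibrium,
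\begin{equation}\label{eq:spend}
\textstyle\sum_iP_i\le\lw .
\end{equation}

\noindent{\bf Price of Anarchy.} The PoA of an auction on a class of instances is the supremum of $\opt/\lw$ over those instances and their equilibria. Theorem~\ref{thm:main} requires equilibria to exist because the guarantee would otherwise be vacuous.

\subsection{The constant $\rho(K)$}
\begin{definition}\label{def:rho}
$\rho(K)$ is the least $\rho$ such that for every lottery $Y$ over $K$ there is $x\in K$ with
\begin{equation}\label{eq:rho}
\E[\max(x_i,Y_i)]\le\rho\,x_i\qquad\text{for all } i.
\end{equation}
\end{definition}
The least value is attained because $K$ is compact. Let $t(K)=\max\{t:t\one\in K\}\ge1/n$.

\begin{lemma}\label{lem:basic}
$1\le\rho(K)\le2-t(K)$.
\end{lemma}
\begin{proof}
The lottery $Y=e_1$ gives the first inequality. For the second, let $t=t(K)$, $q=\E Y$ and $x=(1-t)q+t\cdot t\one\in K$. Expanding gives
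\begin{equation}\label{eq:identity}
x_i(q_i+1-t)-q_i=(1-t)(q_i-t)^2\ge0 .
\end{equation}
Hence $\E[\max(x_i,Y_i)]\le x_i+q_i(1-x_i)\le(2-t)x_i$.
\end{proof}

We need two dual descriptions of $\rho(K)$, one in terms of prices and one in terms of spends. For a probability vector $\beta$, define the continuous convex function
\[
F_\beta(x)=\max_{y\in K}\sum_i\beta_i\max(x_i,y_i)-\rho(K)\sum_i\beta_ix_i .
\]

\begin{lemma}\label{lem:dual}
\begin{enumerate}
\item[(a)] For every probability vector $\beta$ there is $x\in K$ with $F_\beta(x)\le0$.
\item[(b)] For every $\rho'<\rho(K)$ there is a probability vector $B$ such that, for all $X\in K$ and $\eta>0$, some $y\in K$ satisfies
\[
\sum_iB_i\max\Big(1,\frac{y_i}{X_i+\eta}\Big)\ge\frac{\rho'}{1+n\eta}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We use the theorem of Fan, Glicksberg and Hoffman~\cite{FGH57}: if finitely many real convex functions on a convex set are never all negative at one point, then some convex combination of them is nonnegative on the whole set.

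(a) Write $F_\beta=\max_y\phi_y$, and suppose that $F_\beta\ge\gamma>0$ on $K$. For a fine enough finite net $N\subseteq K$ we have $\max_{y\in N}\phi_y\ge\gamma/2$ on $K$. So there is a lottery $Y$ on $N$ with $\E\phi_Y\ge\gamma/2$ on $K$. But the point $x$ from~\eqref{eq:rho} has $\E\phi_Y(x)\le0$.

(b) Take a lottery $Y$ for which no $x\in K$ satisfies~\eqref{eq:rho} with $\rho'$. On $K\cap(0,\infty)^n$, the convex functions $\E[\max(1,Y_i/x_i)]-\rho'$ are never all negative. So some $B$ satisfies $\sum_iB_i\E[\max(1,Y_i/x_i)]\ge\rho'$ on this set. Apply this to $x=(X+\eta\one)/(1+n\eta)$, a convex combination of $X$ and $\one/n$, and let $y$ be the best realization of $Y$.
\end{proof}

\subsection{Auction $\auc(K,\delta)$}
Fix $0<\delta\le1/(12n^2)$ and let $\psi(u)=u^2/(u+\delta)$. On $[0,1]$ this function is increasing, strictly convex and $1$-Lipschitz, and it satisfies $u-\delta\le\psi(u)\le u^2/\delta$. For a set $A$ of bidders, $K_A$ denotes the points of $K$ that vanish outside $A$.

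\begin{definition}\label{def:auction}
Bids are numbers $b_i\ge0$. Let $A=\{i:b_i>0\}$. Bidders outside $A$ get nothing and pay nothing. If $A=\{i\}$, then $x=e_i$ and $p_i=0$. If $|A|\ge2$, let $\beta=b/\sum_kb_k$, and let $\xi$ be the unique minimizer of $F_\beta(z)+\delta\sum_i\beta_iz_i^2$ over $z\in K_A$. For $i\in A$, set
\[
x_i=\Big((1-2\delta)\xi_i+\frac{\delta}{n}\Big)\frac{\beta_i}{\beta_i+\delta},
\qquad
\pi_i=\prod_{k\in A\setminus\{i\}}\frac1{b_k},
\qquad
p_i=\pi_i\,\psi(x_i).
\]
\end{definition}
We call $\pi_i$ the \emph{price} of bidder $i$. It does not depend on $b_i$. Yet $\pi_i=b_i/\prod_{k\in A}b_k$, so the vector of prices is proportional to the vector of bids. The allocation is feasible because $x\le(1-2\delta)\xi+\delta\one/n\in K$. The auction respects every symmetry of $K$.

\section{An optimal price of anarchy in every environment}\label{sec:upper}

\subsection{Techniques and Intuition}
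Suppose that each bidder can buy any amount of a query at its price $\pi_i$. Let $x$ be the equilibrium allocation and $y$ the optimal one. Bidder $i$ has declined to top up from $x_i$ to $\max(x_i,y_i)$, so the welfare it lacks is at most $\pi_i(y_i-x_i)^+$. The usual proof of the factor $2$ bounds this by $\pi_iy_i$ and charges it to the revenue. We keep the credit for what the bidder already holds. By Lemma~\ref{lem:dual}(a), for any prices there is an allocation under which every top-up costs at most a $\rho(K)-1$ fraction of the revenue.

It remains to make the bidders act as price takers while the allocation follows the prices. The product formula does this. By raising its bid, a bidder lowers all other prices by a common factor. Its relative price goes up, which steers the allocation, but its own price stays fixed. The terms in $\delta$ ensure that equilibria exist and that no interested bidder abstains.

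\subsection{Bounding the PoA}
Write $\rho=\rho(K)$.

\begin{lemma}\label{lem:props}
Fix $A$ with $|A|\ge2$.
\begin{enumerate}
\item[(i)] The allocation is continuous on $(0,\infty)^A$ and invariant under scaling all bids. For $i\in A$ we have $0<x_i\le1-\delta$, and $x_i\ge\delta/(2n)$ if $b_i$ is a highest bid.
\item[(ii)] With the other bids fixed, $x_i\to0$ as $b_i\to0$, and $x_i>1-3\delta$ for all large $b_i$.
\item[(iii)] For all $y\in K$, $\ \sum_{i\in A}\pi_i(y_i-x_i)^+\le(\rho-1+20n^2\delta)\sum_{i\in A}p_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use only three properties of $\xi\in K_A$:
\begin{equation}\label{eq:xi}
\xi\text{ is continuous in }\beta,\qquad F_\beta(\xi)\le\delta,\qquad \xi_i\to1\text{ as }\beta_i\to1 .
\end{equation}
The first holds because $\xi$ is the unique minimizer of a jointly continuous function on a compact set. The second follows by comparing $\xi$ with the point of Lemma~\ref{lem:dual}(a), restricted to $A$. For the third, as $\beta_i\to1$ the objective converges uniformly to $1-\rho z_i+\delta z_i^2$, all of whose minimizers have $z_i=1$.

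Part (i) is now immediate, since a highest bid has $\beta_i\ge1/n\ge\delta$. For (ii), the factor $\beta_i/(\beta_i+\delta)$ vanishes as $b_i\to0$. As $b_i\to\infty$, $x_i$ tends to $(1-2\delta+\delta/n)/(1+\delta)>1-3\delta$.

For (iii), we have $\beta_i|x_i-\xi_i|\le2\delta\beta_i+\delta$, so $\sum_i\beta_i|x_i-\xi_i|\le2n\delta$. The function $F_\beta$ is $2\beta_i$-Lipschitz in coordinate $i$. Hence $F_\beta(x)\le\delta+4n\delta$. Put $R=\sum_i\beta_i\psi(x_i)$, so that $\beta\cdot x\le R+\delta$. For every $y\in K$,
\begin{equation}\label{eq:topup}
\sum_i\beta_i(y_i-x_i)^+\le(\rho-1)\,\beta\cdot x+\delta+4n\delta\le(\rho-1)R+5n\delta .
\end{equation}
Taking $y=\one/n$ gives $1/n\le\beta\cdot x+\sum_i\beta_i(y_i-x_i)^+\le2R+6n\delta$. Thus $R\ge1/(4n)$, and so $5n\delta\le20n^2\delta R$. Multiplying~\eqref{eq:topup} by $\sum_{i\in A}\pi_i$ proves (iii).
\end{proof}

\begin{theorem}\label{thm:upper}
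On the general class, the PoA of $\auc(K,\delta)$ is at most $\dfrac{\rho(K)+20n^2\delta}{1-3\delta}$.
\end{theorem}
\begin{proof}
Fix an equilibrium and a bidder $i$. We drop the index $i$ until the last step. For $j\in Q$, let $\pi_j$ be the price determined by the other bids, and put $\pi_j=0$ if all the others abstain. Let $c(z)=\sum_jw_j\pi_j\psi(z_j)$.

If $\pi_j=0$, the bidder can have all of query $j$ for free, so $x_j=1$. If $\pi_j>0$, then by Lemma~\ref{lem:props}(i),(ii) and the intermediate value theorem it can obtain any $z_j\in[0,\max(x_j,1-3\delta)]$. Call $z$ \emph{available} if its coordinates are of these two kinds. The bidder can obtain any available $z$ at spend $c(z)$, and its equilibrium spend is $c(x)$.\medskip

\noindent{\bf No interested bidder abstains.} Suppose that $x_j=0$ for some $j\in Q$. Let $z^0$ equal $1$ on the queries with price zero and $h>0$ on the rest. Then $W(z^0)\ge hW(\one)$ and $c(z^0)=O(h^2)$. Fix $h$ so small that $z^0$ is available and $c(z^0)<W(z^0)$. For a constant $\Lambda>0$ and small $s>0$, the point
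\[
z^s=(1-s-\Lambda s)\,x+s\,z^0+\Lambda s\,(x+e_j)
\]
is available, and its $j$th coordinate is $O(s)$. Convexity of $\psi$, and concavity and monotonicity of $W$ and $V$, give
\begin{align*}
c(z^s)&\le(1-s)c(x)+s\,c(z^0)+O(s^2),\\
W(z^s)&\ge(1-s)W(x)+s\,W(z^0),\\
V(z^s)&\ge V(x)+s\big(V(z^0)-V(x)\big)+\Lambda s\big(V(x+e_j)-V(x)\big).
\end{align*}
So $z^s$ satisfies the constraint for small $s$. Since $V(x+e_j)>V(x)$, it also has a larger objective if $\Lambda$ is large and $s$ is small. This is a contradiction.\medskip

\noindent{\bf Topping up.} Let $y$ be the bidder's part of an optimal allocation. The point $z$ with $z_j=\max(x_j,(1-3\delta)y_j)$ is available. Since $\psi$ is $1$-Lipschitz, its extra cost satisfies
\[
\Delta:=c(z)-c(x)\le\sum_jw_j\pi_j(y_j-x_j)^+ .
\]
We claim that $W(z)\le W(x)+\Delta$. If $z$ violates the constraint, then $W(z)<c(x)+\Delta\le W(x)+\Delta$. Otherwise the equilibrium condition gives $V(z)-V(x)\le\sigma\Delta$. For $\sigma=0$ this forces $z=x$. For $\sigma>0$ we get $\sigma(W(z)-W(x))\le V(z)-V(x)\le\sigma\Delta$. This proves the claim. Since $W$ is concave, nonnegative and nondecreasing,
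\[
(1-3\delta)W(y)\le W(z)\le W(x)+\sum_jw_j\pi_j(y_j-x_j)^+ .
\]

\noindent{\bf Bounding the welfare.} Sum over the bidders. A query with one interested bidder has price zero. On any other query, $A$ is the set of all interested bidders, so Lemma~\ref{lem:props}(iii) applies. Using~\eqref{eq:spend},
\[
(1-3\delta)\opt\le\lw+(\rho-1+20n^2\delta)\sum_iP_i\le(\rho+20n^2\delta)\,\lw. \qedhere
\]
\end{proof}

\subsection{Existence of equilibria}
\begin{theorem}\label{thm:exist}
$\auc(K,\delta)$ has an equilibrium on every instance of the general class.
\end{theorem}
\begin{proof}
{\bf Demand.} For prices $\pi_i\in\R_{\ge0}^{Q_i}$, let $c_i(z)=\sum_jw_j\pi_{ij}\psi(z_j)$. Consider the problem of maximizing $V_i(z)-\sigma_ic_i(z)$ over $z\in[0,1]^{Q_i}$ subject to $c_i(z)\le W_i(z)$.

Every maximizer has $z_j=1$ wherever $\pi_{ij}=0$. So two distinct maximizers would differ in a coordinate with a positive price. By strict convexity of $\psi$, their midpoint would satisfy the constraint strictly. If $\sigma_i>0$, the midpoint would be strictly better. If $\sigma_i=0$, it would become strictly better after raising that coordinate slightly. Hence the maximizer $D_i(\pi_i)$ is unique.

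For small $h>0$, the point $h\one$ satisfies the constraint strictly. The feasible set is convex, so it varies continuously with $\pi_i$. By Berge's maximum theorem, $D_i$ is continuous on $\R_{\ge0}^{Q_i}$.\medskip

\noindent{\bf Market clearing.} Call a query \emph{contested} if at least two bidders are interested in it. Fix the price at zero on all other queries. Choose $H$ such that $w_jH\psi(\delta/(2n))>W_i(\one)$ for all $i,j$. Then $D_{ij}<\delta/(2n)$ whenever $\pi_{ij}=H$. By uniform continuity there is $\ell\in(0,H)$ such that $D_{ij}>1-\delta$ whenever $\pi_{ij}=\ell$ and all prices are at most $H$.

Let the prices on contested queries range over the box with sides $[\ell,H]$. Let $x_{ij}(\pi)$ be the allocation of bidder $i$ when the \emph{bids} on query $j$ are $(\pi_{kj})_k$. By Lemma~\ref{lem:props}(i), the continuous function $D_{ij}(\pi_i)-x_{ij}(\pi)$ is positive on the face $\pi_{ij}=\ell$ and negative on the face $\pi_{ij}=H$. By the Poincar\'e--Miranda theorem, these functions have a common zero $\pi$.\medskip

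\noindent{\bf Bids.} On a contested query $j$ with interested set $A$, let
\[
b_{ij}=\pi_{ij}\Big(\prod_{k\in A}\pi_{kj}\Big)^{-1/(|A|-1)} .
\]
These bids produce the prices $\pi_{ij}$ and, by scale invariance, the allocation $D_{ij}(\pi_i)$. A bidder alone on a query bids $1$. No deviation changes the deviator's prices. By Jensen's inequality, a deviation with expected allocation $z$ costs at least $c_i(z)$. It therefore cannot improve on $D_i(\pi_i)$.
\end{proof}

Neither proof uses that all queries share one environment. If query $j$ is sold by $\auc(K_j,\delta)$, both theorems hold with $\max_j\rho(K_j)$ in place of $\rho(K)$.

\section{A matching impossibility result}\label{sec:lower}

\subsection{Intuition}
Give bidder $i$ an amount $B_i$ to spend on one shared query, with $B$ from Lemma~\ref{lem:dual}(b). Let $X$ be the resulting equilibrium allocation. The auction cannot tell two kinds of bidder apart. The first hardly values the shared query and earned its $B_i$ elsewhere. The second values the query at $B_i/X_i$ and has no other income. Under another allocation $y$, the first kind still contributes $B_i$ to the welfare, and the second contributes $B_iy_i/X_i$. Choosing the kind of each bidder after seeing $X$ yields the sum in Lemma~\ref{lem:dual}(b).

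With affine constraints this argument is short, and generalizes the one in~\cite{CV21}. It uses a single query, so it also covers mechanisms that process all queries jointly.

\begin{proposition}\label{prop:budget}
A mechanism that permits abstention and has an equilibrium on every instance of the general class has PoA at least $\rho(K)$ on that class. This holds even if it knows the objectives $V_i$.
\end{proposition}
\begin{proof}
Fix $\rho'<\rho(K)$ and $\eta>0$, and take $B$ from Lemma~\ref{lem:dual}(b). There is one query. Each bidder with $B_i>0$ has $\sigma_i=0$, $V_i(x)=x$ and $W_i=B_i$. Take an equilibrium with allocation $X$, and the corresponding $y$ from the lemma.

For each bidder with $y_i>X_i+\eta$, replace $W_i$ by $W_i'(x)=B_i(x+\eta)/(X_i+\eta)$. Suppose that such a bidder can now obtain $x>X_i$ at a spend of at most $W'_i(x)$. Let it use this deviation with probability $(X_i+\eta)/(x+\eta)$ and abstain otherwise. It then gets more than $X_i$ and spends at most $B_i$, which contradicts the original equilibrium. So the bids remain an equilibrium. Now $\lw=1$ and $\opt\ge\rho'/(1+n\eta)$.
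\end{proof}

With tCPA bidders, the money $B_i$ must be earned on a private query, which is sold by the same unknown auction. That auction may absorb some or all of the money. Moreover, a modified bidder will in general deviate if its constraint has any slack. We deal with both problems by giving each modified bidder a private query that restores its constraint exactly and keeps its total value below $B_i+O(\eta)$.

\subsection{Multipliers and costly bids}
\begin{lemma}\label{lem:mult}
Fix the bids of all but one tCPA bidder. Suppose that this bidder's bids give it value $V^*$ and spend $P^*\le V^*$. Call $\tau\in[0,1]$ a \emph{multiplier} if $\tau(V^*-P^*)=0$ and, on each of its queries $j$, its bid maximizes $v_jx_j-\tau p_j$. A best response has a multiplier. Conversely, bids that have a multiplier $\tau<1$ are a best response.
\end{lemma}
\begin{proof}
Since deviations may be randomized, the achievable pairs $(V,P)$ form a convex set. At a best response, this set avoids $\{V>V^*,\ V>P\}$. Separation gives $\tau\in[0,1]$ with
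\[
(1-\tau)(V-V^*)+\tau(V-P)\le0
\]
for all achievable pairs. Substituting $(V^*,P^*)$ gives $\tau(V^*-P^*)=0$. The inequality then reads $V-\tau P\le V^*-\tau P^*$, and this maximization separates over the queries.

Conversely, if $\tau<1$ is a multiplier and $P\le V$, then $(1-\tau)V\le V-\tau P\le(1-\tau)V^*$.
\end{proof}

A query is \emph{private} to $i$ if only $i$ is interested in it. The outcome $(x,p)$ of a bid is the same on all queries private to $i$. Let $\bar x_i$ be the supremum of $x$ over all bids; this is the max-probability of~\cite{Mehta22}. We may assume $\bar x_i>0$, since otherwise one private query already has an infinite PoA.

\begin{definition}
A bid on a private query is \emph{costly} if its payment is positive and it maximizes $\lambda x-p$ for some $\lambda\in(0,\infty)$. For each bidder that has a costly bid, we fix one once and for all, and denote its data by $(x_i^\circ,p_i^\circ,\lambda_i^\circ)$.
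\end{definition}

\subsection{Proving the bound}
\begin{theorem}\label{thm:lower}
Every auction for $K$ that has an equilibrium on every tCPA instance has PoA at least $\rho(K)$ on tCPA instances.
\end{theorem}
\begin{proof}
Fix $\rho'<\rho(K)$ and take $B$ from Lemma~\ref{lem:dual}(b). Only the bidders with $B_i>0$ take part. We choose a small $\eta>0$, and then a large $a$. The constants in $O(\eta)$ depend only on $B$.\medskip

\noindent{\bf The first instance.} There is a shared query of volume $1$, which every bidder values at $\eta$. Bidder $i$ also has a private query of value $a$ and volume $B_i/(a\bar x_i)$. Take an equilibrium, with multipliers $\tau_i$. Let $X_i$ and $T_i$ be the allocation and payment of $i$ on the shared query. Let $U_i\le B_i$ and $C_i$ be its total value and total payment on its private query. Its constraint is
\begin{equation}\label{eq:tight}
T_i+C_i\le\eta X_i+U_i,\qquad\text{with equality if }\tau_i>0 .
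\end{equation}
For any outcome $(x,p)$ on the private query, Lemma~\ref{lem:mult} gives $U_i-\tau_iC_i\ge(B_i/\bar x_i)(x-p/a)$. Since $x$ can be arbitrarily close to $\bar x_i$,
\begin{equation}\label{eq:err}
(B_i-U_i)+\tau_iC_i\le\varepsilon,
\end{equation}
where $\varepsilon=\varepsilon(a)$ does not depend on the equilibrium and tends to $0$ as $a\to\infty$. Take $a$ so large that $\varepsilon\le\min(\eta^2,\eta B_i/2)$ for all $i$.

Comparison with abstaining on the shared query gives $\tau_iT_i\le\eta X_i$. By~\eqref{eq:tight}, $\tau_iU_i\le\tau_i(T_i+C_i)$. Combining these with~\eqref{eq:err},
\begin{equation}\label{eq:tau}
\tau_iB_i\le(B_i-U_i)+\tau_iC_i+\tau_iT_i\le\eta(X_i+\eta).
\end{equation}

\noindent{\bf The second instance.} Take $y$ from Lemma~\ref{lem:dual}(b) for this $X$ and $\eta$, and let $S$ be the set of bidders with $y_i>X_i+\eta$. All bids on the shared query stay the same. Bidders outside $S$ are unchanged, so they continue to best respond.

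For $i\in S$, we change the value of the shared query to $v_i$, where
\[
v_i=\frac{(1-\eta)B_i}{X_i+\eta},\qquad \theta_i=\frac{v_i}{\eta},\qquad \tau_i'=\theta_i\tau_i .
\]
The bidder's shared bid maximizes $v_ix-\tau'_ip$, and $\tau_i'\le1-\eta$ by~\eqref{eq:tau}. We now replace its private query so that $\tau'_i$ is a multiplier and its total value is at most $B_i+O(\eta)$. By Lemma~\ref{lem:mult} it will then be best responding. Note that $v_iX_i\le(1-\eta)B_i$.

\begin{enumerate}
\item \emph{Either $v_iX_i=T_i$, or $v_iX_i>T_i$ and $\tau_i=0$.} Delete the private query. Then $\tau_i'$ is a multiplier, and the total value is at most $B_i$.

\item \emph{$v_iX_i<T_i$.} Keep the private bid, and change the private value to $\theta_ia$. That bid maximizes $\theta_iax-\tau'_ip$. Its ratio of payment to value is
\[
\frac{C_i}{\theta_iU_i}\le\frac{B_i+\eta}{B_i-\varepsilon}\cdot\frac{\eta(1+\eta)}{(1-\eta)B_i}=O(\eta).
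\]
Choose the volume so that value minus payment on the private query equals $T_i-v_iX_i$. The constraint is then tight. The total value is at most $(1+O(\eta))T_i\le B_i+O(\eta)$.

\item \emph{$v_iX_i>T_i$ and $\tau_i>0$.} Here $T_i\le(1-\eta)B_i$. By~\eqref{eq:tight} and~\eqref{eq:err},
\[
C_i\ge U_i-T_i\ge\eta B_i-\varepsilon\ge\eta B_i/2 .
\]
So the old private bid is costly, with $\lambda=a/\tau_i$, and the fixed costly bid of $i$ exists. Also,~\eqref{eq:err} gives $\tau_i\le2\varepsilon/(\eta B_i)$, and hence $\tau'_i\le2\varepsilon/\eta^3$.

Give the bidder a private query of value $\tau_i'\lambda_i^\circ$, on which it uses its fixed costly bid. That bid maximizes $\tau_i'\lambda_i^\circ x-\tau'_ip$. Its ratio of value to payment is $\tau'_i\lambda_i^\circ x_i^\circ/p_i^\circ$. The fixed bid does not depend on $a$, so this ratio is at most $\eta$ when $a$ is large. Choose the volume so that payment minus value on the private query equals $v_iX_i-T_i$. The constraint is then tight, and the total value is at most $B_i+\eta B_i/(1-\eta)$.
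\end{enumerate}

\noindent{\bf Welfare.} We have an exact equilibrium of a tCPA instance. A bidder outside $S$ has value at most $B_i+\eta$, so $\lw\le1+O(\eta)$. Now allocate the shared query according to $y$, and give each private query entirely to its owner. A bidder outside $S$ gets at least $B_i$, and a bidder in $S$ gets at least $v_iy_i$. Therefore
\[
\opt\ge(1-\eta)\sum_iB_i\max\Big(1,\frac{y_i}{X_i+\eta}\Big)\ge\frac{(1-\eta)\rho'}{1+n\eta}.
\]
Let $\eta\to0$ and $\rho'\to\rho(K)$.
\end{proof}

Every tCPA instance belongs to the general class. Theorems~\ref{thm:upper}, \ref{thm:exist} and~\ref{thm:lower} therefore prove Theorem~\ref{thm:main}.

\section{Evaluating the optimal price of anarchy}\label{sec:eval}

\subsection{Families of feasible sets}
Let $\mathcal F$ be a downward-closed family of sets of bidders that contains all singletons. Let $K$ be the convex hull of its indicator vectors. The \emph{fractional covering number} $\chi_f$ is the least total weight of a nonnegative weighting of $\mathcal F$ that covers each bidder with weight at least $1$. Normalizing the weights shows that $t(K)=1/\chi_f$.

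\begin{theorem}\label{thm:sets}
For every such family, $\rho(K)=2-1/\chi_f$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:basic} gives the upper bound. Let $t=t(K)$, and let $Y$ be a lottery over indicator vectors with mean $t\one$. Then~\eqref{eq:rho} reads $t+(1-t)x_i\le\rho x_i$, that is, $x_i\ge t/(\rho-1+t)$. If $\rho<2-t$, then every coordinate of $x\in K$ exceeds $t$. This contradicts the definition of $t(K)$.
\end{proof}

The first five rows of the table in the introduction follow from the standard descriptions of the corresponding polytopes. For these environments the allocation can be computed from a single separable concave program.

\begin{proposition}\label{prop:monotone}
For every such family, the rule for $\xi$ in Def.~\ref{def:auction} can be replaced so that $x_i$ is nondecreasing in $b_i$ and Theorems~\ref{thm:upper} and~\ref{thm:exist} still hold.
\end{proposition}
\begin{proof}
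It suffices to find a monotone rule that satisfies~\eqref{eq:xi}. Let $r=1-t(K)=\rho(K)-1$. If $r=0$, take $\xi_i=1$ on $A$. Otherwise let $q$ maximize $\sum_{i\in A}b_i\ln(q_i+r)$ over $K_A$, and put $\zeta_i=q_i/(q_i+r)$. The maximizer is unique and continuous in $b$. Comparing the optima for two values of $b_i$ shows that $q_i$ is nondecreasing in $b_i$. By~\eqref{eq:identity}, $\zeta\le(1-t)q+t^2\one$, so $\zeta\in K_A$.

First-order optimality of $q$ gives, for all $y\in K$,
\[
\sum_i\beta_i(y_i-\zeta_i)^+\le\sum_i\beta_iy_i(1-\zeta_i)=r\sum_i\frac{\beta_iy_i}{q_i+r}\le r\sum_i\beta_i\zeta_i .
\]
Thus $F_\beta(\zeta)\le0$. Let $h$ be a highest bidder, let $\lambda=(1-(1-\beta_h)/\delta)^+$, and set $\xi=(1-\lambda)\zeta+\lambda e_h$. If $\lambda>0$, then $h$ is unique and $F_\beta(e_h)\le1-\beta_h\le\delta$. So~\eqref{eq:xi} holds by convexity of $F_\beta$. Finally, $\lambda$ is nondecreasing in $b_h$ and nonincreasing in the other bids. Hence each $\xi_i$ is nondecreasing in $b_i$.
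\end{proof}

\subsection{Position auctions}
Let $1=\alpha_1\ge\dots\ge\alpha_k>0=\alpha_{k+1}=\dots=\alpha_n$ be the click-through rates of the slots. Put
\[
A_m=\sum_{s\le m}\alpha_s,\qquad R_m=\sum_{s\le m}\sqrt{\alpha_s},\qquad \nu_m=R_m^2/A_m\in[1,\min(m,k)] .
\]
The environment consists of all $x\ge0$ with $\sum_{i\in S}x_i\le A_{|S|}$ for every set $S$. The quantity $\nu_k$ acts as an effective number of slots.

\begin{theorem}\label{thm:position}
Let $g=\min_{m\le n}\nu_m/m$. Then $g/2\le2-\rho(K)\le4g$. For fixed $\alpha_1,\dots,\alpha_k$ and $n\to\infty$,
\[
\rho(K)=2-\nu_k/n+O(n^{-2}).
\]
\end{theorem}
\begin{proof}
We first prove two implications for $r\in(0,1)$:
\begin{align}
(1-r)\big(\min(m,k)+mr\big)\le\nu_m\ \text{ for all } m\le n\quad&\Longrightarrow\quad\rho(K)\le1+r,\label{eq:pos1}\\
\rho(K)\le1+r\quad&\Longrightarrow\quad r(1-r)\le\nu_m/m\ \text{ for all } m\le n.\label{eq:pos2}
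\end{align}

\noindent{\bf Proof of~\eqref{eq:pos1}.} Given a lottery $Y$, let $x_i\ge0$ solve $\E(Y_i-x_i)^+=rx_i$. We must show that $x\in K$. Fix a set $S$ of size $m$, and let $l=\min(m,k)$. For $\kappa>0$, let $f(y)=((\sqrt y-\sqrt\kappa)^+)^2$, which is convex and nondecreasing. For $y\ge u>\kappa$,
\[
uf(y)-(y-u)(u-\kappa)=(u-\sqrt{\kappa y})^2\ge0 .
\]
So $(y-u)^+\le uf(y)/(u-\kappa)$ for all $y\ge0$ and $u>\kappa$. It follows that $x_i\le\kappa+\E f(Y_i)/r$, the case $x_i\le\kappa$ being trivial.

The vector $(Y_i)_{i\in S}$ is weakly majorized by $(\alpha_1,\dots,\alpha_m)$. Hence
\[
\sum_{i\in S}f(Y_i)\le\sum_{s\le m}f(\alpha_s)\le\sum_{s\le l}(\sqrt{\alpha_s}-\sqrt\kappa)^2 .
\]
Choosing $\sqrt\kappa=R_m/(l+mr)$, we get
\[
\sum_{i\in S}x_i\le\frac{A_m-2\sqrt\kappa R_m+(l+mr)\kappa}{r}=\frac{A_m}{r}\Big(1-\frac{\nu_m}{l+mr}\Big)\le A_m .
\]

\noindent{\bf Proof of~\eqref{eq:pos2}.} For $s\le\min(m,k)$, choose disjoint groups of $n_s=\lfloor m\sqrt{\alpha_s}/R_m\rfloor$ bidders. They contain at most $m$ bidders in total. Let $Y$ give slot $s$ to a uniformly random member of group $s$, if that group is nonempty. For a member $i$ of group $s$,~\eqref{eq:rho} gives $(\alpha_s-x_i)/n_s\le rx_i$, so $x_i\ge\alpha_s/(1+rn_s)$. Since $1+rn_s\ge rm\sqrt{\alpha_s}/R_m$,
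\[
rA_m\ge\sum_s\frac{rn_s\alpha_s}{1+rn_s}=A_m-\sum_s\frac{\alpha_s}{1+rn_s}\ge A_m-\frac{R_m^2}{rm}.
\]

\noindent{\bf Setting the parameter.} The value $r=1-g/2$ satisfies the hypothesis of~\eqref{eq:pos1}, so $2-\rho(K)\ge g/2$. Next apply~\eqref{eq:pos2} with $r=\max(\rho(K)-1,1/2)$. It gives $2-\rho(K)\le2g$ if $\rho(K)\ge3/2$, and $g\ge1/4$ otherwise. In both cases $2-\rho(K)\le4g$.

For $n\ge2k^2$, the value $r=1-\nu_k/(n+k)$ also satisfies the hypothesis of~\eqref{eq:pos1}. Indeed, $\nu_m=\nu_k$ for $m\ge k$, and for $m<k$ the left side is at most $2k^2/(n+k)\le1$. Thus $2-\rho(K)\ge\nu_k/(n+k)$. On the other hand, $r=\rho(K)-1\ge1-4\nu_k/n$, so~\eqref{eq:pos2} with $m=n$ gives $2-\rho(K)\le\nu_k/(n-4\nu_k)$ for large $n$.
\end{proof}

\section{An impossibility result for truthful auctions}\label{sec:truthful}
An auction is \emph{truthful} if its bids are nonnegative numbers and, for all $v$ and $b_{-i}$, the bid $b_i=v$ maximizes $vx_i-p_i$. The following theorem shows that the positive part of Theorem~\ref{thm:main} cannot be obtained with truthful auctions, even up to a constant factor.

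\begin{theorem}\label{thm:truthful}
For every $L\ge2$ there is an environment with $n=L^22^L$ bidders and $\rho(K)=2-1/L$ in which every randomized truthful auction has PoA at least $L/12=\Omega(\log n)$ against utility maximizers with budgets.
\end{theorem}
\begin{proof}
There are $L$ groups of $m=L2^L$ bidders each. A set of winners is feasible if it lies inside one group, so $\chi_f=L$. Draw the bids independently from $\{1,2,4,\dots,2^L\}$, with $\Pr[b_i\ge2^s]=2^{-s}$. Then $\E b_i=1+L/2$ and $\E b_i^2\le2^{L+1}$.\medskip

\noindent{\bf The revenue is small.} Fix $b_{-i}$. Let $(x^s,p^s)$ be the outcome of the bid $2^s$, and let $x^{-1}=p^{-1}=0$. Truthfulness gives $p^s-p^{s-1}\le2^s(x^s-x^{s-1})$. Multiplying by $2^{-s}$ and summing shows that the expected payment is at most $x^L$. Hence $\E p_i\le\E[\phi_ix_i]$, where $\phi_i=2^L$ if $b_i=2^L$ and $\phi_i=0$ otherwise. Note that $\E\phi_i=1$ and $\E\phi_i^2=2^L$.

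The expected maximum of $L$ variables, each with mean $\mu$ and variance $\varsigma^2$, is at most $\mu+\sqrt{L\varsigma^2}$. With $G$ ranging over the groups, we obtain
\[
\sum_i\E p_i\le\E\max_G\sum_{i\in G}\phi_i\le2m,\qquad
\sum_i\E[b_ix_i]\le\E\max_G\sum_{i\in G}b_i\le m\Big(1+\frac L2+\sqrt2\Big)\le3mL .
\]
In particular, some group $G^*$ has $\sum_{i\in G^*}\E[b_ix_i]\le3m$.\medskip

\noindent{\bf Constructing the instance.} Create one query for each bid vector $b$. Its volume is the probability of $b$, and its values are $b$. All bidders maximize utility. Those in $G^*$ have no budget, and every other bidder $i$ has budget $\E p_i+1/L$. Truthful bidding satisfies the constraints and is optimal even without them, so it is an equilibrium. Its liquid welfare is at most $3m+2m+m$. Giving every query to $G^*$ yields at least $mL/2$.
\end{proof}

\end{document}
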